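\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Noncongruence subgroups and the local-global conjecture for denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite index subgroup of $\SL(2,\ZZ)$ divides the reduced fractions into finitely many orbits. The local-global conjecture predicts that an orbit contains all but finitely many of the denominators allowed by congruences. For Apollonian packings, and for finite index subgroups over the Eisenstein integers, reciprocity laws defeat this prediction by removing families of perfect powers. We show that this never happens at finite index in $\SL(2,\ZZ)$. If the subgroup lies in no proper congruence subgroup, we prove that there is a $k$ for which every missing denominator is $k$-free, and we give a version of this for every finite index subgroup. We also show that the exceptions cannot accumulate profinitely at a non-zero integer. As an application, modular symbols take all values modulo a suitable integer at every denominator which is not $k$-free. This extends a theorem of He and Yan on abelian covers and the powers of a fixed prime.
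\end{abstract}

\maketitle

\section{Introduction}

The group $\SL(2,\ZZ)$ acts transitively on the primitive column vectors $(a,c)\in\ZZ^2$. Thinking of such a vector as the fraction $a/c$, call $c$ its \emph{denominator}. A subgroup $H$ breaks these vectors into orbits, and an integer is \emph{admissible} for an orbit if, modulo every $q$, it is congruent to a denominator in the orbit. The \emph{local-global conjecture} asserts that, when $H$ is large enough, all but finitely many admissible integers are denominators.

For thin groups of large critical exponent, a density one statement is due to Bourgain and Kontorovich \cite{BK} and Zhang \cite{Zhang}. On the other hand, the analogous conjecture is false for Apollonian circle packings \cite{HKRS} and for semigroups in $\SL(2,\ZZ)$ \cite{RS}, where \emph{reciprocity obstructions} remove admissible families of the form $un^j$. Thinness is not to blame. Kubota \cite{Kubota} showed that the cubic residue symbol $\sm{a}{b}{c}{d}\mapsto(c/a)_3$ is a non-congruence character of a congruence subgroup over the Eisenstein integers. It is trivial whenever $c$ is a cube, so the cubes are missing from cosets of a subgroup of finite index.

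What happens at finite index over $\ZZ$? For congruence subgroups the conjecture is elementary, but for noncongruence subgroups it is open. It contains the existence part of a conjecture of Mazur and Rubin, that the modular symbols with one large denominator equidistribute modulo a prime (see \cite[Conjecture B]{LS}). Their conjecture is known on average over the denominator, by work of Lee and Sun \cite{LS} and Constantinescu and Nordentoft \cite{CN}.

For individual denominators, the closest result is a recent theorem of He and Yan \cite[Theorem 1.4]{HY}. They consider abelian covers of congruence modular curves which are unramified at the cusps. Fixing a prime $p$, they show that every admissible cusp has denominator $p^n$ once $n$ is large in terms of $p$ and the cover.

We treat all finite covers, we replace $p^n$ by its multiples, and we make the exponent independent of $p$. This falls short of the full conjecture: a typical squarefree denominator is out of reach of our method, and we prove nothing about equidistribution.

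\subsection{Denominators divisible by a power}

Throughout, $H$ is a finite index subgroup of $\SL(2,\ZZ)$, and $\ol{H}$ is the smallest congruence subgroup containing it. An integer is \emph{$k$-free} if it is not divisible by the $k$\textsuperscript{th} power of a prime.

\begin{definition}
A non-zero integer is \emph{exceptional} for $H$ if it is admissible for some $H$-orbit, but is not a denominator in that orbit.
\end{definition}

\begin{theorem}\label{thm:kfree}
Let $H$ have finite index in $\SL(2,\ZZ)$.
\begin{enumerate}
\item[(i)] There exists $k$ with the following property. If $c\neq0$ is not $k$-free, then there is an $\ol{H}$-orbit in which every $H$-orbit has $c$ as a denominator. In particular, if $\ol{H}=\SL(2,\ZZ)$, then every exceptional integer is $k$-free.
\item[(ii)] Given $P\geq1$, there exist $k$, and $M\geq 1$ coprime to $P$, such that every exceptional integer coprime to $M$ is $k$-free.
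\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:fewprimes}
Given $H$ and $t$, there exists $k$ such that every exceptional integer with at most $t$ distinct prime factors is $k$-free. In particular, only finitely many exceptional integers are supported on a given finite set of primes.
\end{corollary}

\subsection{Denominators close to an integer}

Any given $m\neq0$ is exceptional for some $H$ (Remark~\ref{rem:sharp}). One might expect the integers congruent to $m$ modulo a highly divisible number to inherit this behaviour. In fact, none of them do.

\begin{theorem}\label{thm:isolated}
Given $H$, an integer $m\neq0$, and $P\geq1$, there exists $Q$ coprime to $P$ such that no integer $c\neq m$ with $c\equiv m\pmod{Q}$ is exceptional.
\end{theorem}

For example, $n!+m$ is exceptional for only finitely many $n$. We also rule out obstructions of reciprocity type.

\begin{corollary}\label{cor:powers}
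Let $u\neq0$ and $j\geq1$ be integers. If one member of the family $\{un^j:n\geq1\}$ is admissible for an $H$-orbit, then $un^j$ is a denominator in this orbit for all $n$ in an infinite arithmetic progression.
\end{corollary}

\subsection{Modular symbols}

Let $A$ be a finite abelian group. An \emph{$A$-valued modular symbol} of level $N$ is a $\Gamma_0(N)$-invariant homomorphism from the degree zero divisors on $\mathbb{P}^1(\QQ)$ to $A$. Write $[x]$ for its value on $(x)-(\infty)$. Its \emph{period map} $\psi(\gamma)=[\gamma\infty]$ is a homomorphism $\Gamma_0(N)\to A$, and $[\gamma x]=[x]+\psi(\gamma)$.

\begin{corollary}\label{cor:symbols}
Assume that $\psi(\Gamma_1(N))=A$. Then there exists $k$ such that
\[\{[a/q]:\gcd(a,q)=1\}=A\]
for every positive integer $q$ which is not $k$-free.
\end{corollary}

The hypothesis holds if $\psi$ is surjective and $|A|$ is coprime to $\varphi(N)$. Thus it holds for the modular symbols of an elliptic curve over $\QQ$, reduced modulo any integer which avoids a finite set of primes.

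\subsection{Map of the paper}

Section~\ref{sec:cosets} restates the problem in terms of cosets. Section~\ref{sec:independence} shows that a noncongruence subgroup is independent of its conjugates by suitable rational translations. This phenomenon goes back to Serre, Thompson \cite{Thompson} and Berger \cite{Berger}. For their abelian covers, He and Yan obtain it from the congruence subgroup property and the metaplectic kernel, and we use the same two inputs. In Section~\ref{sec:translate} we translate one of a pair of cusps and follow the resulting coset.

Section~\ref{sec:isolated} applies this to denominators close to an integer. These serve as the seeds for Section~\ref{sec:folding}, where we pass from a denominator to the multiples of its square. That step is a form of the folding lemma for continued fractions \cite{MF}, used for Zaremba's conjecture in \cite{Niederreiter}; differences of translated cusps are also central to \cite{HY}. The corollaries are deduced in Section~\ref{sec:consequences}.

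\section{From orbits to cosets}\label{sec:cosets}

Write $\Delta=\SL(2,\ZZ)$, $G=\SL(2,\QQ)$ and $u(x)=\sm{1}{x}{0}{1}$. Let $\Gamma(q)$ be the principal congruence subgroup, and let $\gamma_{ij}$ denote the entries of a matrix $\gamma$. Call $\gamma_{21}$ the \emph{denominator} of $\gamma$.

From now on, $\Gamma$ is a \emph{normal} subgroup of finite index in $\Delta$. A \emph{level} of $\Gamma$ is a positive integer $w$ with $\ol{\Gamma}=\Gamma\,\Gamma(w)$ and $u(w)\in\Gamma$. Levels exist, and any multiple of a level is a level. Fix a level $w$.

\begin{definition}
An integer $c\neq0$ \emph{fills} a coset of $\ol{\Gamma}$ if every coset of $\Gamma$ inside it contains a matrix of denominator $c$. It is \emph{full} for $\Gamma$ if it fills some coset. It is \emph{complete} for $\Gamma$ if it fills $\gamma\ol{\Gamma}$ for every $\gamma\in\Delta$ of denominator $c$.
\end{definition}

To check completeness, one coset for each class of numerators is enough.

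\begin{lemma}\label{lem:classes}
Assume that for each unit $\alpha$ modulo $w$, the integer $c$ fills a coset $\gamma\ol{\Gamma}$ with $\gamma_{21}=c$ and $\gamma_{11}\equiv\alpha\pmod{\gcd(c,w)}$. Then $c$ is complete.
\end{lemma}

\begin{proof}
Let $\gamma'\in\Delta$ have denominator $c$. The unit $\gamma'_{11}$ modulo $\gcd(c,w)$ lifts to a unit $\alpha$ modulo $w$; take the corresponding $\gamma$. For some $x\in\ZZ$, the matrices $u(x)\gamma$ and $\gamma'$ have the same first column modulo $w$. Hence $\gamma'\equiv u(x)\gamma u(y)\pmod{w}$ for some $y\in\ZZ$. The map $g\mapsto u(x)gu(y)$ preserves denominators, permutes the cosets of $\Gamma$, and takes $\gamma\ol{\Gamma}$ to $\gamma'\ol{\Gamma}$.
\end{proof}

\begin{lemma}\label{lem:orbits}
Assume that $\Gamma\subseteq H$.
\begin{enumerate}
\item[(i)] If $c$ is full for $\Gamma$, then it is a denominator in every $H$-orbit inside some $\ol{H}$-orbit.
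\item[(ii)] If $c$ is complete for $\Gamma$, and is congruent modulo $w$ to a denominator in an $H$-orbit, then it is a denominator in that orbit. In particular, $c$ is not exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1=(1,0)$, and note that $\ol{H}=H\ol{\Gamma}$. If $c$ fills $\gamma\ol{\Gamma}$, then each $H$-orbit in $\ol{H}\gamma e_1$ contains $\Gamma ge_1$ for some $g\in\gamma\ol{\Gamma}$. This gives (i).

For (ii), write the orbit as $Hge_1$, where $g\in\Delta$ and $g_{21}\equiv c\pmod w$. Since $c\neq0$ and $\gcd(g_{11},c,w)=1$, there exists $a\equiv g_{11}\pmod w$ coprime to $c$. Complete $(a,c)$ to a matrix $\gamma\in\Delta$. After multiplying on the right by a power of $u(1)$, we have $\gamma\equiv g\pmod w$. Thus $\Gamma g\subseteq\gamma\ol{\Gamma}$ contains a matrix of denominator $c$.
\end{proof}

\section{Independence of translates}\label{sec:independence}

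If $x\in\QQ$ has reduced denominator $D$ and $wD^2\mid W$, then $u(x)\Gamma(W)u(-x)\subseteq\Gamma(w)$. We therefore have a homomorphism
\begin{equation}\label{eqn:pair}
\Gamma(W)\longrightarrow\ol{\Gamma}/\Gamma\times\ol{\Gamma}/\Gamma,\qquad \kappa\longmapsto\bigl(\kappa,\;u(x)\kappa u(-x)\bigr).
\end{equation}

\begin{definition}
A positive integer $D$ is \emph{good} for $\Gamma$ if \eqref{eqn:pair} is surjective for all such $x$ and $W$.
\end{definition}

\begin{proposition}\label{prop:good}
For every prime $\ell$, there exists $e\geq1$ such that all positive multiples of $\ell^e$ are good for $\Gamma$.
\end{proposition}

\subsection{The congruence kernel}

Give $G$ the topology in which the finite index subgroups of $\Delta$ form a basis at the identity, and let $\widehat{G}$ be its completion. As in \cite{Serre}, the profinite completion of $\Delta$ is an open subgroup of $\widehat{G}$, and there is an exact sequence
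\[1\longrightarrow C\longrightarrow\widehat{G}\stackrel{\pi}{\longrightarrow}\SL(2,\Af)\longrightarrow1.\]
Here $\Af$ denotes the finite adeles, and the congruence kernel $C$ is the intersection of the closures of the groups $\Gamma(q)$. Regard $G_\ell=\SL(2,\QQ_\ell)$ as a normal subgroup of $\SL(2,\Af)$. It is perfect and has no proper subgroup of finite index.

We need four known theorems.
\begin{enumerate}
\item[(A)] Every finite index subgroup of $\SL(2,\ZZ[1/\ell])$ contains the kernel of reduction modulo an integer coprime to $\ell$ \cite{Mennicke,Serre}.
\item[(B)] The topological central extensions of $G_\ell$ by $\RR/\ZZ$, up to equivalence, form a finite group \cite{Moore}.
\item[(C)] A topological central extension of $\SL(2,\Af)$ by $\RR/\ZZ$ which splits over the abstract group $G$ has a continuous splitting \cite{Moore,PR}. In other words, the metaplectic kernel vanishes when the real place is omitted.
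\item[(D)] Every proper open subgroup of $G_\ell$ is compact \cite{Prasad}.
\end{enumerate}

For the next two lemmas, let $C'$ be a proper open normal subgroup of $C$. Its normalizer in $\widehat{G}$ is open, since $C'$ contains the intersection of $C$ with an open normal subgroup of the completion of $\Delta$.

\begin{lemma}\label{lem:nosplit}
Assume that $\pi^{-1}(G_\ell)$ normalizes $C'$. Put $F=C/C'$ and $E_\ell=\pi^{-1}(G_\ell)/C'$. Then there is no closed subgroup $L$ with $E_\ell=F\times L$.
\end{lemma}

\begin{proof}
Assume otherwise. As $L\cong G_\ell$ is perfect, it is the commutator subgroup of the centralizer of $F$ in $E_\ell$. Choose an open subgroup $K\subseteq\prod_{q\neq\ell}\SL(2,\ZZ_q)$ whose preimage normalizes $C'$, and put $E=\pi^{-1}(G_\ell\times K)/C'$. Both $F$ and $E_\ell$ are normal in $E$, hence so is $L$. The quotient $E/L$ is a profinite extension of $K$ by $F$.

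The group $\Lambda=G\cap(G_\ell\times K)$ has finite index in $\SL(2,\ZZ[1/\ell])$. It is dense in $E$, because $G$ is dense in $\widehat{G}$. By (A), its profinite completion is $K$. Thus $\Lambda\to E/L$ extends to a continuous section $K\to E/L$. The image of this section is compact and dense, so it is all of $E/L$. This forces $F=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $C/C'$ is simple, then the normalizer of $C'$ has compact projection to $G_\ell$.
\end{lemma}

\begin{proof}
Let $S$ be the image of the normalizer in $\SL(2,\Af)$, and assume that its projection is not compact. By (D), the projection is $G_\ell$. Then $S\cap G_\ell$ is open and normal in $G_\ell$, so $S\supseteq G_\ell$. We are in the setting of Lemma~\ref{lem:nosplit}.

First, suppose that $F$ is nonabelian. The map from $G_\ell$ to the outer automorphism group of $F$ is trivial. Hence $E_\ell$ is the direct product of $F$ and its centralizer, which contradicts Lemma~\ref{lem:nosplit}.

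Thus $F$ is cyclic, and $G_\ell$ acts trivially on it. The group $X$ of continuous characters $C\to\RR/\ZZ$ which are invariant under $\pi^{-1}(G_\ell)$ is therefore non-zero. Pushing $\pi^{-1}(G_\ell)$ out along a character gives a homomorphism from $X$ to the finite group in (B).

We claim that this homomorphism is injective. If the extension attached to $\chi\neq0$ has a continuous splitting, then the image $L$ of the splitting is closed, and equals the commutator subgroup of the extension. Hence $L$ lies in $\pi^{-1}(G_\ell)/\ker\chi$, where it is a direct complement to $C/\ker\chi$. This contradicts Lemma~\ref{lem:nosplit}, applied to $\ker\chi$.

So $X$ is finite. Since $G_\ell$ is normal, $\SL(2,\Af)$ acts on $X$, with open stabilizers. Each $G_q$ acts trivially, having no finite quotients, and these groups generate a dense subgroup. Therefore any non-zero $\chi\in X$ is invariant under all of $\widehat{G}$.

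Pushing $\widehat{G}$ out along $\chi$ now gives a central extension of $\SL(2,\Af)$ by $\RR/\ZZ$, split over $G$ by the inclusion $G\subseteq\widehat{G}$. By (C), it has a continuous splitting. The two splittings agree on the perfect group $G$, so the closure of $G$ in the extension meets $\RR/\ZZ$ trivially. However, $G$ is dense in $\widehat{G}$, so this closure contains $\chi(C)\neq0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:good}}

Let $C_\Gamma$ be the intersection of $C$ with the closure of $\Gamma$, so that $C/C_\Gamma\cong\ol{\Gamma}/\Gamma$. The map \eqref{eqn:pair} extends to the closure of $\Gamma(W)$ without changing its image, and this closure contains $C$. With $h=u(x)$, its restriction to $C$ is surjective if and only if
\[C_\Gamma\cdot h^{-1}C_\Gamma h=C.\]

If this fails, the left side lies in a maximal proper open normal subgroup $C'$ of $C$. Both $C'$ and $hC'h^{-1}$ then contain $C_\Gamma$, which leaves finitely many possibilities for the pair. Each pair confines $h$ to one coset of the normalizer of $C'$. By Lemma~\ref{lem:bounded}, the image of $u(x)$ in $G_\ell$ lies in a compact set depending only on $\Gamma$ and $\ell$. Thus $v_\ell(x)$ is bounded below, as required. \qed

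\section{Translating one cusp}\label{sec:translate}

The denominator of $g^{-1}g'$ is the determinant formed by the first columns of $g$ and $g'$. We will change it by leaving the cusp $g\infty$ alone, and translating the cusp $g'\infty$ by a rational number. The coset of $\Gamma$ that we land in is governed by a deeper subgroup.

\begin{definition}
Let $\Gamma_D$ be the largest normal subgroup of $\Delta$ which is contained in $\Gamma(wD^2)$ and in $u(-x)\Gamma u(x)$ for all $x\in D^{-1}\ZZ$.
\end{definition}

These conjugates depend only on $x$ modulo $\ZZ$, so $\Gamma_D$ has finite index.

\begin{lemma}\label{lem:translate}
Let $D$ be good for $\Gamma$, and let $x$ have reduced denominator $D$. Let $g_0\in\Delta$ and $h\in G$ satisfy $u(x)g_0h\in\Delta$. For $g\in\Gamma(wD^2)g_0$ and $y\in x+w\ZZ$, define
\[\Phi(g,y):=g^{-1}u(y)gh.\]
\begin{enumerate}
\item[(i)] The matrix $\Phi(g,y)$ lies in $\Phi(g_0,x)\ol{\Gamma}\subseteq\Delta$. Its class modulo $\Gamma$ depends only on the class of $g$ modulo $\Gamma_D$.
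\item[(ii)] Let $wD^2\mid W$. As $g$ runs over $\Gamma(W)g_0$, the matrix $\Phi(g,y)$ visits every coset of $\Gamma$ in $\Phi(g_0,x)\ol{\Gamma}$.
\item[(iii)] If $g$ has bottom row $(r,t)$ and $s=(gh)_{21}$, then $\Phi(g,y)$ has first column
\[(h_{11}+yst,\;h_{21}-yrs).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=\kappa g_0$ and $\kappa^x=u(x)\kappa u(-x)\in\Gamma(w)$. Then
\[\Phi(g,y)=g_0^{-1}\cdot\kappa^{-1}\cdot u(y-x)\cdot\kappa^x\cdot u(x)g_0h,\]
and all five factors lie in $\Delta$. Since $u(y-x)\in\Gamma$, we obtain
\[\Phi(g,y)\equiv g_0^{-1}(\kappa^{-1}\kappa^x)g_0\cdot\Phi(g_0,x)\pmod{\Gamma}.\]
The classes of $\kappa$ and $\kappa^x$ modulo $\Gamma$ depend only on $\kappa$ modulo $\Gamma_D$, which gives (i). As $D$ is good, they can be prescribed independently in $\ol{\Gamma}/\Gamma$, which gives (ii). Finally, $u(y)ghe_1=ghe_1+yse_1$ and $g^{-1}e_1=(t,-r)$, which gives (iii).
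\end{proof}

\section{Denominators close to an integer}\label{sec:isolated}

Suppose that $h$ has denominator $m$. To reach the denominator $m+N$ in Lemma~\ref{lem:translate}, we must take $y=-N/(rs)$. When $N$ is highly divisible this tends to be an integer, and we gain nothing. However, $N\neq0$ has a finite valuation at a prime $\ell$. We will make $s$ absorb this power of $\ell$, and a little more, without moving $g$ modulo $\Gamma_D$.

\begin{proposition}\label{prop:isolated}
Given $m\neq0$ and $P\geq1$, there exists $Q$ coprime to $P$ such that every $c\neq m$ with $c\equiv m\pmod Q$ is complete for $\Gamma$.
\end{proposition}

\begin{proof}
Choose a prime $\ell\nmid mPw$, and a good integer $D=\ell^e$ with $e\geq1$. Let $W$ be a level of $\Gamma_D$ divisible by $mPwD^2$, and write $W=\ell^fW'$ with $\ell\nmid W'$. Fix a unit $\alpha$ modulo $W'$. By Lemma~\ref{lem:classes}, it suffices to find a $Q$ for which $c$ fills a coset with numerator $\alpha$ modulo $w$, since we can multiply these moduli together afterwards.

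\medskip\noindent\emph{The choice of $Q$.}
Take $b\equiv\alpha\pmod{W'}$ with $\ell^f\mid b$. As $m\mid W'$, there exists $h_0\in\Delta$ with first column $(b,m)$. Choose
\[g_1,\ldots,g_n\in\Gamma(W)\sm{0}{-1}{1}{0}\]
representing all classes modulo $\Gamma_D$ which meet this coset. Let $(r_i,t_i)$ be the bottom row of $g_i$, and put $s_i=(g_ih_0)_{21}=r_ib+t_im$. Then
\[(r_i,t_i,s_i)\equiv(1,0,b)\pmod W,\]
and in particular $r_i\neq0$. Replacing $g_i$ with $g_iu(jW)$ preserves $r_i$, as well as the classes of $g_i$ modulo $\Gamma(W)$ and $\Gamma_D$, and it adds $jWr_im$ to $s_i$. Thus we may move $s_i$ anywhere in its class modulo $Wr_im$.

Put $B=\max_i|Wr_im|$ and
\[Q=\ell^f\cdot\prod_{i=1}^n|r_i|\cdot\prod_{\substack{1\leq\sigma\leq B\\ \gcd(\sigma,W)=1}}\sigma.\]
This is coprime to $W'$, hence to $P$.

\medskip\noindent\emph{The translations.}
Let $c=m+N$, where $N\neq0$ and $Q\mid N$. Note that $c\neq0$, as $\ell\nmid m$. Put $v=v_\ell(N)\geq f$. By the Chinese remainder theorem, there exist $1\leq\sigma_i\leq B$ with
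\[\sigma_i\equiv1\pmod{\ell^f},\qquad \ell^{v+e}\sigma_i\equiv s_i\pmod{W'r_im}.\]
Since $s_i\equiv\alpha\pmod{W'}$, the integer $\sigma_i$ is coprime to $W$, and its class modulo $W$ is independent of $i$. Both $\ell^{v+e}\sigma_i$ and $s_i$ are divisible by $\ell^f$, so they agree modulo $Wr_im$. We may therefore assume that
\[s_i=\ell^{v+e}\sigma_i.\]

By the choice of $Q$, the number $N_i=N/(\ell^vr_i\sigma_i)$ is an integer coprime to $\ell$. Its class modulo $W$ is independent of $i$, as this is true of the unit $r_i\sigma_i$. Consequently, the numbers
\[y_i:=-\frac{N}{r_is_i}=-\frac{N_i}{D}\]
have reduced denominator $D$, and all lie in $y_1+w\ZZ$.

\medskip\noindent\emph{Filling the coset.}
If $g_1h_0$ has first column $(a,s_1)$, then $u(y_1)g_1h_0$ has first column $(a-N/r_1,\,s_1)$. The integer $N/r_1$ is divisible by $\ell\sigma_1$, hence by every prime factor of $s_1$, so this column is primitive. Thus there exists $z\in\QQ$ for which $h=h_0u(z)$ satisfies $u(y_1)g_1h\in\Delta$.

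Apply Lemma~\ref{lem:translate} with $(g_0,x)=(g_1,y_1)$. By parts (i) and (ii), the matrices $\Phi(g_i,y_i)$ visit every coset of $\Gamma$ in one coset of $\ol{\Gamma}$. Since $h$ and $h_0$ share a first column, part (iii) shows that $\Phi(g_i,y_i)$ has first column
\[\bigl(b-(N/r_i)t_i,\;m+N\bigr).\]
The denominator is $c$, and the numerator is congruent to $\alpha$ modulo $w$.
\end{proof}

Take $\Gamma$ to be the normal core of $H$. Then Proposition~\ref{prop:isolated} and Lemma~\ref{lem:orbits}(ii) prove Theorem~\ref{thm:isolated}.

\section{Folding}\label{sec:folding}

\subsection{From a denominator to the multiples of its square}

We now apply Lemma~\ref{lem:translate} with $h$ upper triangular, so that the two cusps coincide before the translation.

\begin{lemma}\label{lem:fold}
Let $D$ be good for $\Gamma$, and let $r>0$ be full for $\Gamma_D$. Assume that $v_q(r)\neq v_q(D)$ for every prime $q\mid D$. Then, for every $j\neq0$ coprime to $D$, the integer
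\[c=\frac{jr^2}{\gcd(r,D)}\]
fills a coset $\gamma\ol{\Gamma}$ with $\gamma_{21}=c$. If $\gcd(r,D)=1$, we can take $\gamma_{11}\equiv D\pmod{jr}$.
\end{lemma}

\begin{proof}
Say that $r$ fills $\ol{\Gamma_D}\,g_0$, where $g_0$ has first column $(a,r)$, and put $x=-j/D$. By the assumption on valuations, $a/r+x$ has reduced denominator $s=\lcm(r,D)$. Hence the first column of $u(x)g_0$ becomes a primitive integral vector after multiplication by $s/r$. It follows that $u(x)g_0h\in\Delta$ for some
\[h=\sm{s/r}{z}{0}{r/s},\qquad z\in\QQ.\]

Let $W$ be a level of $\Gamma_D$ divisible by $wD^2$, so that $\Gamma(W)\subseteq\ol{\Gamma_D}\subseteq\Gamma(wD^2)$. Each class modulo $\Gamma_D$ which meets $\Gamma(W)g_0$ contains a matrix $g\in\Gamma(wD^2)g_0$ of denominator $r$. By Lemma~\ref{lem:translate}, the resulting matrices $\Phi(g,x)$ visit every coset of $\Gamma$ in one coset of $\ol{\Gamma}$.

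If $g$ has bottom row $(r,t)$, then $(gh)_{21}=s$, and $\Phi(g,x)$ has first column
\[\left(\frac{s}{r}-\frac{jst}{D},\;\frac{jrs}{D}\right).\]
The second entry is $c$. When $\gcd(r,D)=1$, the first is $D-jrt$.
\end{proof}

Proposition~\ref{prop:isolated} supplies the integers $r$, and Euler's theorem makes the supply uniform across all primes.

\begin{lemma}\label{lem:seed}
Let $\Gamma'$ be a finite index normal subgroup of $\Delta$, and let $m\geq1$. There exist arbitrarily large $n$ such that $mp^n$ is complete for $\Gamma'$ for every prime $p$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:isolated} to $\Gamma'$ and $m$, obtaining a modulus $Q$. For each of the finitely many primes $p\mid Q$, apply it again with $P=p$, obtaining a modulus $Q_p$ coprime to $p$. Let $n$ be any positive multiple of $\varphi(Q)\prod_{p\mid Q}\varphi(Q_p)$. Then $mp^n\neq m$ is congruent to $m$ modulo $Q$ if $p\nmid Q$, and modulo $Q_p$ otherwise.
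\end{proof}

\subsection{Proof of Theorem~\ref{thm:kfree}}

We begin with the second part, which is used to prove the first.

\begin{proposition}\label{prop:complete}
Given $P\geq1$, there exist $k$, and $M$ coprime to $P$, such that every non-zero integer which is coprime to $M$ and not $k$-free is complete for $\Gamma$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:good} with a prime $\ell\nmid Pw$. For each unit $\alpha$ modulo $w$, we can then choose a good integer $D_\alpha\equiv\alpha\pmod w$ which is coprime to $P$. By Lemma~\ref{lem:seed}, there exists $n_\alpha\geq w$ such that $p^{n_\alpha}$ is complete, and hence full, for $\Gamma_{D_\alpha}$ for all primes $p$. Put $M=\prod_\alpha D_\alpha$ and $k=2\max_\alpha n_\alpha$.

Let $c$ be coprime to $M$ and divisible by $p^k$. For each $\alpha$, write $c=jr^2$ with $r=p^{n_\alpha}$. By Lemma~\ref{lem:fold}, $c$ fills a coset $\gamma\ol{\Gamma}$ with $\gamma_{21}=c$ and $\gamma_{11}\equiv D_\alpha\pmod{jr}$. Since $n_\alpha\geq v_p(w)$, the integer $\gcd(c,w)$ divides $jr$. Lemma~\ref{lem:classes} finishes the proof.
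\end{proof}

\begin{proposition}\label{prop:full}
There exists $k$ such that every non-zero integer which is not $k$-free is full for $\Gamma$.
\end{proposition}

\begin{proof}
Choose $e\geq1$ such that all positive multiples of $2^e$ are good. We split into cases according to $v_2(c)$.

Apply Proposition~\ref{prop:complete} to $\Gamma_{2^e}$ and $\Gamma_{2^{e+1}}$, with $P=2$. This gives $n_0>e+1$ such that $2^n$ is complete for both groups whenever $n\geq n_0$. Take $r=2^n$ and $D\in\{2^e,2^{e+1}\}$ in Lemma~\ref{lem:fold}. We find that $2^{2n-e}j$ and $2^{2n-e-1}j$ are full for $\Gamma$, for all odd $j$. Therefore every $c\neq0$ with $v_2(c)\geq V:=2n_0$ is full.

Next, put $D=2^{e+V}$. For each $0\leq v<V$, Lemma~\ref{lem:seed} gives an exponent $\nu_v$ such that $r=2^vp^{\nu_v}$ is complete for $\Gamma_D$ for all primes $p$. If $p$ is odd, then $\gcd(r,D)=2^v$, and Lemma~\ref{lem:fold} shows that $2^vp^{2\nu_v}j$ is full for $\Gamma$, for all odd $j$.

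Let $k$ be the maximum of $V$ and the numbers $2\nu_v$, and suppose that $p^k\mid c$. Either $v_2(c)\geq V$ and the first case applies, or $p$ is odd and the second case applies with $v=v_2(c)$.
\end{proof}

Again take $\Gamma$ to be the normal core of $H$. By Lemma~\ref{lem:orbits}, Proposition~\ref{prop:full} gives part (i) of Theorem~\ref{thm:kfree}, and Proposition~\ref{prop:complete} gives part (ii).

\section{Consequences}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:fewprimes}]
Apply Theorem~\ref{thm:kfree}(ii) repeatedly to obtain pairwise coprime integers $M_0,\ldots,M_t$, and let $k$ be the largest of the corresponding exponents. An integer with at most $t$ distinct prime factors is coprime to some $M_i$. For the last claim, a finite set of primes supports only finitely many $k$-free integers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
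Let $m=un_0^j$ be admissible. Let $\Gamma$ be the normal core of $H$, and take $Q$ from Proposition~\ref{prop:isolated}. If $n>1$ and $n\equiv1\pmod{Qw}$, then $c=u(n_0n)^j$ is complete for $\Gamma$ and congruent to $m$ modulo $w$. By Lemma~\ref{lem:orbits}(ii), it is a denominator in the orbit.
\end{proof}

For modular symbols we use Wohlfahrt's theorem \cite{Wohlfahrt}: a congruence subgroup which contains every $\Delta$-conjugate of $u(N)$ contains $\Gamma(N)$.

\begin{proof}[Proof of Corollary~\ref{cor:symbols}]
Let $H=\ker\psi$. The relation $[\gamma x]=[x]+\psi(\gamma)$ shows that $H$ contains every element of $\Gamma_0(N)$ which fixes a cusp. This includes $u(1)$ and all $\Delta$-conjugates of $u(N)$, so $\ol{H}\supseteq\Gamma_1(N)$.

Take $k$ from Theorem~\ref{thm:kfree}(i), and let $q$ not be $k$-free. Choose a vector $(a_0,q)$ in the $\ol{H}$-orbit provided by the theorem. For every $\gamma\in\Gamma_1(N)$, the $H$-orbit of $\gamma(a_0,q)$ contains a vector $(a,q)$, and then $[a/q]=[a_0/q]+\psi(\gamma)$. These values exhaust $A$.
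\end{proof}

\begin{remark}\label{rem:sharp}
The exponent $k$ must depend on $H$, and $c=m$ must be excluded from Theorem~\ref{thm:isolated}. Indeed, the matrices of denominator $m\neq0$ form $\varphi(|m|)$ double cosets of $\langle u(1)\rangle$. If $u(7)\in\Gamma$, then $m$ is a denominator in at most $7\varphi(|m|)$ orbits of $\Gamma$. The $(2,3,7)$ triangle group is infinite and residually finite, so there are such $\Gamma$ of arbitrarily large index. All of them satisfy $\ol{\Gamma}\supseteq\Gamma(7)$. Thus $m$ is admissible for arbitrarily many orbits, and is eventually exceptional.
\end{remark}

\begin{remark}
The real place of $\QQ$ enters through (C). Over the Eisenstein integers the metaplectic kernel is non-trivial, and Kubota's symbol restricts to a character of the congruence kernel which is invariant under conjugation. Lemma~\ref{lem:bounded} then fails, and the missing cubes show that Theorem~\ref{thm:kfree} fails with it.
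\end{remark}

\begin{thebibliography}{HKRS24}

\bibitem[Ber94]{Berger} G. Berger, \emph{Hecke operators on noncongruence subgroups}, C. R. Acad. Sci. Paris S\'er. I Math. 319 (1994).

\bibitem[BK10]{BK} J. Bourgain and A. Kontorovich, \emph{On representations of integers in thin subgroups of $\SL_2(\ZZ)$}, Geom. Funct. Anal. 20 (2010).

\bibitem[CN22]{CN} P. Constantinescu and A. C. Nordentoft, \emph{Residual equidistribution of modular symbols and cohomology classes for quotients of hyperbolic $n$-space}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[HKRS24]{HKRS} S. Haag, C. Kertzer, J. Rickards and K. E. Stange, \emph{The local-global conjecture for Apollonian circle packings is false}, Ann. of Math. 200 (2024).

\bibitem[HY26]{HY} W. He and X. Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values}, arXiv:2612.21606.

\bibitem[Kub66]{Kubota} T. Kubota, \emph{Ein arithmetischer Satz \"uber eine Matrizengruppe}, J. Reine Angew. Math. 222 (1966).

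\bibitem[LS]{LS} J. Lee and H.-S. Sun, \emph{Dynamics of continued fractions and distribution of modular symbols}, J. Eur. Math. Soc.

\bibitem[MF73]{MF} M. Mend\`es France, \emph{Sur les fractions continues limit\'ees}, Acta Arith. 23 (1973).

\bibitem[Men67]{Mennicke} J. Mennicke, \emph{On Ihara's modular group}, Invent. Math. 4 (1967).

\bibitem[Moo68]{Moore} C. C. Moore, \emph{Group extensions of $p$-adic and adelic linear groups}, Publ. Math. IH\'ES 35 (1968).

\bibitem[Nie86]{Niederreiter} H. Niederreiter, \emph{Dyadic fractions with small partial quotients}, Monatsh. Math. 101 (1986).

\bibitem[Pra82]{Prasad} G. Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France 110 (1982).

\bibitem[PR96]{PR} G. Prasad and A. S. Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES 84 (1996).

\bibitem[RS25]{RS} J. Rickards and K. E. Stange, \emph{Reciprocity obstructions in semigroup orbits in $\SL(2,\ZZ)$}, Duke Math. J. 174 (2025).

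\bibitem[Ser70]{Serre} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL_2$}, Ann. of Math. 92 (1970).

\bibitem[Tho89]{Thompson} J. G. Thompson, \emph{Hecke operators and noncongruence subgroups}, with a letter of J.-P. Serre, in Group theory (Singapore, 1987), de Gruyter, 1989.

\bibitem[Woh64]{Wohlfahrt} K. Wohlfahrt, \emph{An extension of F. Klein's level concept}, Illinois J. Math. 8 (1964).

\bibitem[Zha20]{Zhang} X. Zhang, \emph{On representation of integers from thin subgroups of $\SL(2,\ZZ)$ with parabolics}, Int. Math. Res. Not. (2020).

\end{thebibliography}

\end{document}
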